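\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\let\emptyset\varnothing
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Link}{Link}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\newcommand{\barotimes}{\mathbin{\overline{\otimes}}}
\newcommand{\up}{{\textstyle\prod_\omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
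\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\hR}{\widehat{R}}

\title[Internal graphs and first-order theory]{Internal graphs and the first-order theory of graph products of hyperfinite II$_1$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the internal graph $\Int(\Gamma)$ can be seen in the first-order theory of the graph product $R_\Gamma$ of hyperfinite II$_1$-factors. We define $\Int(\Gamma)$ for every countable graph and show that if $R_\Gamma$ and $R_\Lambda$ have isomorphic ultrapowers, then $\Int(\Gamma)$ and $\Int(\Lambda)$ are elementarily equivalent, hence isomorphic if one of them is finite. Earlier results required an isomorphism of the factors themselves, and finite or H-rigid graphs. For finite graphs without twins we recover the whole lattice of links. As applications, we classify $R_\Gamma$ up to elementary equivalence for finite rigid graphs without twins and for finite trees. The proof rests on a description of all factorial relative commutants with spectral gap in an ultrapower of $R_\Gamma$.
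\end{abstract}

\maketitle

\section{Introduction}

The graph product of M\l{}otkowski \cite{Ml} and of Caspers and Fima \cite{CF} combines von Neumann algebras indexed by the vertices of a simple graph, in such a way that adjacent algebras commute and non-adjacent ones are free. Deformation/rigidity theory has shown that the resulting algebra often retains much of the graph \cite{BCC,CDD,DV,HI}. We consider the graph product $R_\Gamma$ in which every vertex of $\Gamma$ carries the hyperfinite II$_1$-factor $R$.

Caspers and Chen \cite[Theorem 4.10]{CC} proved that $R_\Gamma\simeq R_\Lambda$ implies $\Int(\Gamma)\simeq\Int(\Lambda)$ when $\Gamma$ and $\Lambda$ are H-rigid. This is a class of locally finite graphs that contains the locally finite trees, and the internal graph $\Int(\Gamma)$ is spanned by the vertices whose link is not complete. Independently, Horbez and Ioana \cite{HI} showed that the subgraph of untransvectable vertices, which extends the internal graph, is an isomorphism invariant for all finite graphs without twins. Here twins are distinct vertices with the same star. They can always be merged, since $R\barotimes R\simeq R$.

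Both results start from an isomorphism of factors. We ask what survives if the factors are only elementarily equivalent, written $R_\Gamma\equiv R_\Lambda$, which means that they have isomorphic ultrapowers. This relation is far coarser: every II$_1$-factor is elementarily equivalent to continuum many non-isomorphic separable ones \cite{FHS3}. Continuum many theories of McDuff factors were found in \cite{BCI}, and two theories of full factors in \cite{CIK}. Peterson \cite{Pe} recently obtained infinitely many theories of full factors, by a Bass--Serre type rigidity theorem in ultraproducts that uses property (T). The arguments of \cite{CC,HI} do not carry over to ultrapowers. The ultrapower of $R$ is not amenable, deformations no longer converge pointwise, and every ultrapower of a II$_1$-factor contains commuting non-amenable subfactors, namely an ultraproduct of matrix algebras and its relative commutant.

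In this paper we extend the definition of $\Int(\Gamma)$ to all countable graphs, and we prove that for all $s,t>0$,
\[
R_\Gamma^s\equiv R_\Lambda^t\quad\Longrightarrow\quad\Int(\Gamma)\equiv\Int(\Lambda)
\]
(Theorem \ref{thm:main}). Thus the internal graphs are isomorphic as soon as one of them is finite. For infinite graphs the conclusion cannot be improved to an isomorphism (Proposition \ref{prop:sharp}). If the factors are isomorphic, then we do obtain $\Int(\Gamma)\simeq\Int(\Lambda)$, again with no assumption on the graphs.

For finite graphs without twins we prove more: the theory of $R_\Gamma$ determines the lattice of all links of subgraphs, together with its involution (Theorem \ref{thm:finite}). Hence $R_\Gamma\equiv R_\Lambda$ forces $\Gamma\simeq\Lambda$ on a class that contains all finite twin-free graphs that are rigid in the sense of \cite{BCC} (Corollary \ref{cor:rigid}). For finite trees, the internal graph is a complete invariant of the theory (Corollary \ref{cor:trees}). We do not classify $R_\Gamma$ up to elementary equivalence for all finite graphs, and Remark \ref{rem:open} describes what is missing. For graph products of groups, invariants of the elementary theory were obtained in \cite{CKN}.

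The main step is Theorem \ref{thm:gap}. It says that if finitely many unitaries in an ultrapower of $R_\Gamma$ have spectral gap and their relative commutant is a factor, then this factor is an ultraproduct of amplified conjugates of subgraph algebras. For ultraproducts of matrix algebras, Alekseev, Liu and Thom \cite{ALT} showed that relative commutants with spectral gap are ultraproducts of subalgebras. Our proof does not use their theorem, nor the solution of the Peterson--Thom conjecture on which \cite{CC} relies. It uses the non-commutative little Grothendieck inequality to move the spectral gap to bimodules. To this we add ideas from the proofs by Connes \cite{Co} and Haagerup \cite{Ha2} that injectivity implies hyperfiniteness, and Popa's spectral gap argument \cite{Po2}.

\section{Preliminaries}

Subalgebras are unital, and a \textbf{matrix subalgebra} is a finite dimensional subfactor. We write $E_B$ for the trace preserving conditional expectation onto $B$ and $\langle N,e_B\rangle$ for the basic construction. For a linear map $T$ from a tracial von Neumann algebra to a Hilbert space, put $\|T\|_{\infty,2}=\sup\{\|Ta\| : \|a\|\le1\}$.

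\begin{lemma}\label{lem:GT}
Let $B,C$ be tracial von Neumann algebras and let $T$ be a bounded operator on $L^2(B)$. If $a_j\in B$ satisfy $\sum_ja_j^*a_j\le1$ and $\sum_ja_ja_j^*\le1$, then $\sum_j\|Ta_j\|_2^2\le2\|T\|_{\infty,2}^2$. Moreover, $\|T\otimes\id\|_{\infty,2}\le\sqrt2\,\|T\|_{\infty,2}$ on $B\barotimes C$.
\end{lemma}

\begin{proof}
The little Grothendieck inequality \cite[Appendix]{Ha1} gives states $\varphi,\psi$ with $\|Ta\|_2^2\le\|T\|_{\infty,2}^2(\varphi(a^*a)+\psi(aa^*))$. This proves the first claim. If a finite sum $\sum_ja_j\otimes c_j$ is a contraction and the $c_j$ are orthonormal, then the $a_j$ satisfy the hypothesis of the first claim. The second claim follows by Kaplansky's density theorem.
\end{proof}

\subsection{Ultraproducts and elementary equivalence}
By the Keisler--Shelah theorem, two II$_1$-factors $M,N$ are elementarily equivalent if and only if $M^\omega\simeq N^\omega$ for some ultrafilter $\omega$ on some set $I$, see \cite{BBHU,FHS2}. After taking a further ultrapower we may assume that $\omega$ is countably incomplete. We always do so, and we fix positive integers $\nu_i$, $i\in I$, that tend to infinity along $\omega$. Limits in $i$, and the words ``almost all $i$'', refer to $\omega$.

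Uniformly bounded linear maps $T_i$ \textbf{induce} a map $T$ between tracial ultraproducts if $T((a_i))=(T_ia_i)$ for all bounded families. In that case $\|T\|_{\infty,2}=\lim\|T_i\|_{\infty,2}$. We use freely that
\[
(\up A_i)'\cap\up N_i=\up(A_i'\cap N_i),
\]
and that projections, unitaries and matrix subalgebras of an ultraproduct of II$_1$-factors can be lifted.

\subsection{Bimodules}
Let $(N,\tau)$ be tracial and let $\cH$ be an $N$-bimodule, with countably infinite multiple $\cH^\infty$. A vector $\xi\in\cH$ has densities $h_\xi,k_\xi\in L^1(N)$, given by $\langle a\xi,\xi\rangle=\tau(ah_\xi)$ and $\langle\xi a,\xi\rangle=\tau(ak_\xi)$. We call $\xi$ \textbf{subtracial} if $h_\xi,k_\xi\le1$. Equivalently, $\|a\xi\|\le\|a\|_2$ and $\|\xi a\|\le\|a\|_2$ for all $a\in N$. The subtracial vectors form a convex set. If $\xi$ and $\eta$ are subtracial, then so is $\xi\otimes_N\eta$, and
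\begin{equation}\label{eq:tensor}
\begin{split}
\|\xi\otimes_N\eta\|^2&=\tau(k_\xi h_\eta)\ge\|\xi\|^2+\|\eta\|^2-1,\\
\|[a,\xi\otimes_N\eta]\|&\le\|[a,\xi]\|+\|[a,\eta]\|.
\end{split}
\end{equation}

Recall that $\cH$ is weakly contained in $\cK$ if every functional $\Theta\mapsto\langle\Theta\xi,\xi\rangle$ on $N\otimes_{alg}N^{op}$, with $\xi\in\cH$, is a pointwise limit of such functionals coming from $\cK^\infty$. If $B=C'\cap N$ for a subalgebra $C$, then $E_B$ is a pointwise limit of convex combinations of inner automorphisms. So in that case $L^2(N)\otimes_BL^2(N)$ is weakly contained in $L^2(N)$.

\begin{lemma}\label{lem:vectors}
Let $\xi\in\cH$. In \textup{(2)--(4)} assume that $\xi$ is subtracial.
\begin{enumerate}
\item The distance from $\xi$ to some subtracial vector is at most $\|(h_\xi-1)_+\|_1^{1/2}+\|(k_\xi-1)_+\|_1^{1/2}$.
\item If $\cH$ is weakly contained in $\cK$, then there is a net of subtracial $\xi_\alpha\in\cK^\infty$ with $\|\Theta\xi_\alpha\|\to\|\Theta\xi\|$ for all $\Theta\in N\otimes_{alg}N^{op}$.
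\item If $\cH$ is weakly contained in $L^2(N)$, then $\|\Theta\xi\|\le\sqrt2\,\|\Theta\|_{\infty,2}$, where on the right $\Theta$ acts on $N$.
\item Let $\cM\supseteq N$ be semifinite. Suppose that the left action on $\cH$ extends to a normal representation of $\cM$ that commutes with the right action. Then there is a subtracial $\eta\in L^2(\cM)_+$ with $\|\eta\|=\|\xi\|$ and $\|[u,\eta]\|^2\le2\|[u,\xi]\|$ for all unitaries $u\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f(h_\xi)\xi f(k_\xi)$, where $f(s)=\min(1,s^{-1/2})$, and use that $(1-f(s))^2s\le(s-1)_+$.

(2) The functionals coming from $\cK^\infty$ form a convex set. By the Hahn--Banach theorem we may therefore choose the approximating vectors so that their densities converge to $h_\xi$ and $k_\xi$ in $\|\cdot\|_1$. Now apply (1).

(3) A subtracial vector of $L^2(N)^\infty$ is a sequence $(a_j)$ as in Lemma \ref{lem:GT}. So this follows from (2).

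(4) Let $\eta^2$ be the density of $\langle\,\cdot\,\xi,\xi\rangle$ on $\cM$. Both densities of $\eta$ equal $h_\xi$. By the Powers--St\o rmer inequality, $\|[u,\eta]\|^2\le\|u\eta^2u^*-\eta^2\|_1\le2\|u\xi u^*-\xi\|$.
\end{proof}

\subsection{Popa's intertwining-by-bimodule theory}
Let $A,B$ be subalgebras of a tracial von Neumann algebra $N$, not necessarily separable. By \cite[Section 2]{Po1}, see also \cite[Theorem F.12]{BO}, the following are equivalent, and one then writes $A\prec_NB$.
\begin{itemize}
\item No net of unitaries $u_\alpha\in A$ satisfies $\|E_B(au_\alpha b)\|_2\to0$ for all $a,b\in N$.
\item $L^2(N)$ has a non-zero $A$-$B$-subbimodule of finite right dimension.
\item There are projections $p\in A$, $q\in B$, a normal $*$-homomorphism $\theta:pAp\to qBq$ and a non-zero partial isometry $v\in qNp$ with $\theta(a)v=va$ for $a\in pAp$.
\end{itemize}

\subsection{Simple graphs}
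Throughout, $\Gamma$ and $\Lambda$ are non-empty countable simple graphs, and sets of vertices are identified with induced subgraphs. For $X\subseteq\Gamma$ we write $X^\perp=\Link(X)$ for the set of vertices adjacent to every vertex of $X$, so that $\emptyset^\perp=\Gamma$. We put $\Star(v)=\{v\}\cup\Link(v)$.

We call $X$ \textbf{closed} if $X=X^{\perp\perp}$, or equivalently if $X$ is the link of a subgraph. Intersections of closed subgraphs are closed. The closed subgraphs form a lattice $\sL(\Gamma)$, on which $\perp$ is an order reversing involution.

A \textbf{cone vertex} of $X$ is a vertex of $X$ that is adjacent to all other vertices of $X$. We call $X$ \textbf{cone-free} if it has no cone vertex. The empty graph is cone-free, and removing all cone vertices from a graph leaves a cone-free graph. We set
\[
\sS(\Gamma)=\{S^\perp : S\subseteq\Gamma\text{ is finite and cone-free}\}\subseteq\sL(\Gamma).
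\]

\subsection{Graph products}
Let $G_\Gamma$ be the graph product of copies $G_v$ of the group of finitary permutations of $\mathbb N$, so that $R_\Gamma=\cL(G_\Gamma)$. For $X\subseteq\Gamma$ we have $G_X\subseteq G_\Gamma$ and $R_X\subseteq R_\Gamma$. Here $R_\emptyset=\mathbb C$, every other $R_X$ is a II$_1$-factor, and $R_X'\cap R_\Gamma=R_{X^\perp}$, see \cite{CF}.

A syllable is a non-trivial element of a vertex group, and a shuffle interchanges two consecutive syllables at adjacent vertices. A word is reduced if no sequence of shuffles brings two syllables at the same vertex together. Every $g\in G_\Gamma$ has a reduced word, which is unique up to shuffles \cite{Gr}. We write $|g|$ for its length and $\supp(g)$ for its set of vertices.

\begin{lemma}\label{lem:coset}
Let $g$ have minimal length in $G_XgG_Y$ and put $Z(g)=X\cap Y\cap\supp(g)^\perp$. For $a\in G_X$ and $b\in G_Y$ we have $ag=gb$ if and only if $a=b\in G_{Z(g)}$.
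\end{lemma}

\begin{proof}
No reduced word for $g$ starts in $G_X$ or ends in $G_Y$. So the concatenated words for $ag$ and $gb$ are reduced. Suppose that $ag=gb$, and let $s$ be the first syllable of $a$. Then $s$ occurs in the word for $gb$ and can be shuffled to the front. It cannot belong to $g$. So it belongs to $b$, and $s\in G_{Z(g)}$. Cancel $s$ and use induction on $|a|$. The converse is clear.
\end{proof}

Summing over double cosets, we obtain an isomorphism of $R_X$-$R_Y$-bimodules
\begin{equation}\label{eq:decomp}
L^2(R_\Gamma)\simeq\bigoplus_gL^2(R_X)\otimes_{R_{Z(g)}}L^2(R_Y).
\end{equation}
Put $\cH_X=L^2(R_\Gamma)\otimes_{R_X}L^2(R_\Gamma)$. This is the bimodule associated with the representation $\ell^2(G_\Gamma/G_X)$. By \eqref{eq:decomp},
\begin{equation}\label{eq:fusion}
\cH_X\otimes_{R_\Gamma}\cH_Y\text{ is a direct sum of bimodules }\cH_Z\text{ with }Z\subseteq X\cap Y.
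\end{equation}
Decompositions of this kind were used to study relative amenability in graph products in \cite{BCC,CdS}.

The next lemma applies the Gaussian deformation \cite{Si} to a cocycle that witnesses the Haagerup property of $G_\Gamma$, compare \cite{AD}.

\begin{lemma}\label{lem:deform}
There are a tracial von Neumann algebra $\widetilde R_\Gamma\supseteq R_\Gamma$, trace preserving automorphisms $\alpha_s$, $s>0$, of $\widetilde R_\Gamma$, and a function $\psi:G_\Gamma\to[0,\infty)$ with finite sublevel sets, such that:
\begin{enumerate}
\item $E_{R_\Gamma}(\alpha_s(u_g))=e^{-s^2\psi(g)}u_g$ for all $g\in G_\Gamma$;
\item $L^2(\widetilde R_\Gamma)\ominus L^2(R_\Gamma)$ embeds in a direct sum of bimodules $\cH_Z$, where each $Z$ is contained in the link of a vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=\bigoplus_v\ell^2_{\mathbb R}(G_\Gamma/G_{\Link(v)})^\infty$. The $v$-th summand contains a copy $K_v$ of $\ell^2_{\mathbb R}(G_v)^\infty$, which $G_{\Link(v)}$ fixes pointwise. Let $\zeta_k\in\ell^2(G_v)$ be the normalized indicator function of $\mathrm{Sym}(k)$, and choose distinct positive integers $n_v$. Then $b_v(g)=n_v(g\zeta_k-\zeta_k)_{k\ge1}$ is a cocycle $G_v\to K_v$, and $\|b_v(g)\|^2=2n_v^2\,\#\{k : g\notin\mathrm{Sym}(k)\}$. The resulting affine actions of adjacent vertex groups on $K$ commute. So the $b_v$ extend to a cocycle $b:G_\Gamma\to K$.

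For a reduced word $g=g_1\cdots g_n$ we have $b(g)=\sum_jg_1\cdots g_{j-1}b(g_j)$. The terms are orthogonal, because $g_j\cdots g_{k-1}\notin G_{\Star(v)}$ whenever $j<k$ and $g_j,g_k\in G_v$. Hence $\psi(g)=\|b(g)\|^2=\sum_j\|b(g_j)\|^2$ has finite sublevel sets.

Let $D$ be the Gaussian algebra of $K$, generated by unitaries $w(\xi)$ with $w(\xi+\eta)=w(\xi)w(\eta)$ and $\tau(w(\xi))=e^{-\|\xi\|^2}$. Put $\widetilde R_\Gamma=D\rtimes G_\Gamma$, and let $\alpha_s$ fix $D$ and send $u_g$ to $w(sb(g))u_g$. Then (1) holds. The representation $L^2(D)\ominus\mathbb C$ embeds in $\bigoplus_{n\ge1}K_{\mathbb C}^{\otimes n}$, so (2) follows from \eqref{eq:fusion}.
\end{proof}

\section{Spectral gap and matrix subalgebras in ultraproducts}

In this section $\cN=\up N_i$ is an ultraproduct of II$_1$-factors. A \textbf{tuple} $x=(x^{(1)},\dots,x^{(d)})$ is a finite family of unitaries of $\cN$, and $x_i$ denotes a lift to unitaries of $N_i$. For two $d$-tuples we abbreviate $\|x\xi-\xi y\|^2=\sum_l\|x^{(l)}\xi-\xi y^{(l)}\|^2$, and we put
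\[
\Theta_{x,y}(\xi)=\frac12\xi+\frac1{4d}\sum_{l=1}^d\bigl(x^{(l)}\xi y^{(l)*}+x^{(l)*}\xi y^{(l)}\bigr).
\]
On any bimodule, $0\le\Theta_{x,y}\le1$ and $\langle(1-\Theta_{x,y})\xi,\xi\rangle=\frac1{4d}\|x\xi-\xi y\|^2$.

\begin{definition}
A tuple $x$ is a \textbf{gap tuple} if $\cA=x'\cap\cN$ is a factor and there is $\kappa>0$ with $\|a-E_\cA(a)\|_2\le\kappa\|[x,a]\|_2$ for all $a\in\cN$. We then call $\cA$ a \textbf{gap commutant}.
\end{definition}

\begin{definition}
A family of $N_i$-bimodules $\cH_i$ \textbf{carries} a tuple $x$ if there are subtracial $\xi_i\in\cH_i^\infty$ with $\|[x_i,\xi_i]\|\to0$ and $\lim\|\xi_i\|>0$.
\end{definition}

Being carried does not depend on the lift, and it is preserved when $x$ is conjugated by a unitary. For gap tuples it can be tested at each index separately, with a fixed threshold.

\begin{lemma}\label{lem:carry}
Let $x$ be a gap tuple and $\cA=x'\cap\cN$.
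\begin{enumerate}
\item There are integers $m_i$ such that the maps $\Phi_i=\Theta_{x_i,x_i}^{m_i}$ induce $E_\cA$.
\item If $(\cH_i)$ carries $x$, then the $\xi_i$ can be chosen with $\|\xi_i\|\to1$.
\item Put $w_i(\cH)=\sup\{\|\Phi_i\xi\| : \xi\in\cH^\infty\text{ subtracial}\}$. If $\cH_i$ is weakly contained in $L^2(N_i)$ for all $i$, then $(\cH_i)$ carries $x$ if and only if $w_i(\cH_i)>1/2$ for almost all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\Theta_i=\Theta_{x_i,x_i}$. There is $0<\rho<1$ with $\|\Theta_{x,x}^m-E_\cA\|_{\infty,2}\le\rho^m$ for all $m$. Let $m_i$ be the largest $m\le\nu_i$ such that $\|\Theta_i^m-\Theta_i^j\|_{\infty,2}\le3\rho^j$ for all $j\le m$. Each fixed $m$ qualifies for almost all $i$, so $m_i\to\infty$. The induced map is therefore within $4\rho^j$ of $E_\cA$ for every $j$.

(2) Let $c=\lim\|\xi_i\|^2$, $h=(h_{\xi_i})$ and $k=(k_{\xi_i})$. For unitaries $u,v$, the densities of $u\xi v$ are $uh_\xi u^*$ and $v^*k_\xi v$. Since the $\xi_i$ almost commute with $x_i$, it follows that $h,k\in\cA$. Both have trace $c$. Let $\epsilon>0$. As $\cA$ is a factor, there are unitaries $u_j,v_j\in\cA$, $1\le j\le n$, such that $\frac1{cn}\sum_ju_jhu_j^*$ and $\frac1{cn}\sum_jv_j^*kv_j$ are at distance less than $\epsilon^2$ from $1$ in $\|\cdot\|_1$. The vectors $\eta_i=(cn)^{-1/2}\bigoplus_ju_{j,i}\xi_iv_{j,i}$ satisfy $\|\eta_i\|\to1$ and $\|[x_i,\eta_i]\|\to0$. By Lemma \ref{lem:vectors}(1), almost all of them are within $2\epsilon$ of a subtracial vector. Since $\epsilon$ is arbitrary, the infimum of $1-\|\xi\|+\|[x_i,\xi]\|$ over subtracial $\xi\in\cH_i^\infty$ tends to $0$.

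(3) If $\xi_i$ is subtracial, then so is $\Phi_i\xi_i$, by convexity. The maps $[x_i^{(l)},\Phi_i(\cdot)]$ induce $0$, so $\|[x_i,\Phi_i\xi_i]\|\to0$ by Lemma \ref{lem:vectors}(3). This proves that the condition is sufficient. Conversely, take $\xi_i$ as in (2). For fixed $m$ we have $\|\Theta_i^m\xi_i-\xi_i\|\to0$, and $\lim\|\Phi_i\xi_i-\Theta_i^m\xi_i\|\le\sqrt2\rho^m$ by Lemma \ref{lem:vectors}(3). Hence $\|\Phi_i\xi_i\|\to1$.
\end{proof}

The next lemma is a version of Haagerup's theorem on $\delta$-related tuples \cite[Section 4]{Ha2}.

\begin{lemma}\label{lem:haagerup}
Let $x,y$ be $d$-tuples and let $\cH_i$ be weakly contained in $L^2(N_i)$. Suppose that there are subtracial $\xi_i\in\cH_i$ with $\|\xi_i\|\to1$ and $\|x_i\xi_i-\xi_iy_i\|\to0$. Then $x=uyu^*$ for a unitary $u\in\cN$.
\end{lemma}

\begin{proof}
Let $\cB$ be the relative commutant of $x\oplus y$ in $M_2(\cN)$. We must show that $1\oplus0$ and $0\oplus1$ are equivalent in $\cB$. It suffices to show that $\tau(p)=\tau(q)$ for every central projection $p\oplus q$ of $\cB$.

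Suppose that $c=\lim\|p_i\xi_i(1-q_i)\|>0$. For each $m$, Lemma \ref{lem:vectors}(3) shows that $\|p\,\Theta_{x,y}^m(\cdot)(1-q)\|_{\infty,2}\ge c/\sqrt2$. Choose contractions $a_m$ such that $b_m=\Theta_{x,y}^m(pa_m(1-q))$ satisfies $\|b_m\|_2\ge c/2$. The $b_m$ are contractions in $p\cN(1-q)$, and
\[
\|xb_m-b_my\|_2^2\le4d\sup_{0\le s\le1}s^{2m}(1-s)\longrightarrow0\qquad(m\to\infty).
\]
By countable saturation of $\cN$ there is a non-zero $b\in p\cN(1-q)$ with $xb=by$. Placed in the upper right corner, $b$ belongs to $\cB$, and this contradicts centrality of $p\oplus q$. So $\|p_i\xi_i(1-q_i)\|\to0$, and likewise $\|(1-p_i)\xi_iq_i\|\to0$. Both densities of $\xi_i$ tend to $1$ in $\|\cdot\|_1$. Hence $\tau(p)=\lim\|p_i\xi_i\|^2=\lim\|\xi_iq_i\|^2=\tau(q)$.
\end{proof}

\begin{proposition}\label{prop:conjugate}
Let $C_i\subseteq N_i$ be II$_1$-subfactors such that $B_i=C_i'\cap N_i$ is a factor. If the bimodules $L^2(N_i)\otimes_{B_i}L^2(N_i)$ carry a gap tuple $x$, then a unitary conjugate of $x$ lies in $\up(B_i\vee F_i)$ for some matrix subalgebras $F_i\subseteq C_i$.
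\end{proposition}

\begin{proof}
By Lemmas \ref{lem:carry}(2) and \ref{lem:vectors}(4) there are positive subtracial $\eta_i\in L^2\langle N_i,e_{B_i}\rangle$ with $\|\eta_i\|\to1$ and $\|[x_i,\eta_i]\|\to0$. We work at one index and omit it from the notation. Choose a copy of $R$ in $C$, and put
\[
P=B\vee R=B\barotimes R,\qquad\cM=\langle N,e_B\rangle\barotimes R\barotimes B(\ell^2),\qquad e=e_B\otimes1\otimes e_{11}.
\]
Then $\cM$ is a semifinite factor, $\Tr(e)=1$ and $e\cM e=P$.

Embed $L^\infty(0,\infty)$ in $R\barotimes B(\ell^2)$ so that the trace restricts to the Lebesgue integral. Let $q\in\cM$ be the projection given by the function $s\mapsto1_{(s,\infty)}(\eta^2)$. Then $\Tr(aq)=\Tr(a\eta^2)$ for $a\in N$. In particular $\Tr(q)=\|\eta\|^2\le1$. Connes' inequality \cite[Lemma 1.2.6]{Co}, applied to $\eta$ and $u\eta u^*$, gives $\|[u,q]\|_2^2\le2\|[u,\eta]\|$ for every unitary $u\in N$. Take $v\in\cM$ with $vv^*=q$ and $v^*v\le e$, and put $y=v^*xv$. This is a family of contractions in $P$, and
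\[
\|xv-vy\|_2=\|(1-q)xv\|_2\le\|[x,q]\|_2.
\]

As $N$-$P$-bimodules,
\[
L^2(\cM)e\simeq(L^2(N)\otimes_BL^2(P))^\infty\subseteq(L^2(N)\otimes_BL^2(N))^\infty.
\]
The last space is an $N$-bimodule that is weakly contained in $L^2(N)$. In it $v$ is subtracial, since $\|av\|^2=\Tr(a^*a\eta^2)$ and $\|va\|^2=\tau(v^*vE_P(aa^*))$ for $a\in N$.

We now restore the index. We have $\|v_i\|_2\to1$ and $\|x_iv_i-v_iy_i\|_2\to0$. Hence $\|y_i^{(l)}\|_2\to1$, so $(y_i)$ defines a tuple of unitaries in $\up P_i$. By Lemma \ref{lem:haagerup} it is conjugate to $x$. Finally, as $R$ is hyperfinite, $y_i$ is within $1/\nu_i$ of $B_i\vee F_i$ for some matrix subalgebra $F_i\subseteq R$.
\end{proof}

Our last general tool recognizes ultraproducts of matrix algebras. It needs two lemmas.

\begin{lemma}\label{lem:split}
Let $B_i,C_i$ be tracial, and let $\Psi_i:B_i\to B_i$ be linear and contractive for $\|\cdot\|$ and $\|\cdot\|_2$. Suppose that the maps $\Psi_i\otimes\id$ induce the expectation onto a subalgebra $\cA\subseteq\up(B_i\barotimes C_i)$. Put $\cA_0=\cA\cap\up B_i$.
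\begin{enumerate}
\item An element of $\up B_i$ that commutes with $\cA_0$ commutes with $\cA$. In particular, if $\cA$ is a factor then so is $\cA_0$.
\item If $\cA_0=\up F_i$ for subalgebras $F_i\subseteq B_i$, then $\cA=\up(F_i\barotimes C_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\Psi_i$ induce $E_{\cA_0}$. For (1), let $(z_i)$ commute with $\cA_0$ and put $T_i=[z_i,\Psi_i(\cdot)]$. For (2), put $T_i=\Psi_i-E_{F_i}$. In both cases $\|T_i\|_{\infty,2}\to0$. By Lemma \ref{lem:GT}, $\|T_i\otimes\id\|_{\infty,2}\to0$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem:straight}
If a unital $*$-homomorphism $\up M_{n_i}(\mathbb C)\to\cN$ is induced by completely positive maps $\psi_i$, then it is induced by unital $*$-homomorphisms.
\end{lemma}

\begin{proof}
Write $\psi_i(a)=W_i^*\pi_i(a)W_i$, where $\pi_i(a)=a\otimes1\in M_{n_i}(\mathbb C)\otimes M_{n_i}(N_i)$ and $W_i$ is a column over $N_i$. We use the non-normalized trace on matrices over $N_i$. Since $\|W_i^*W_i-1\|_2\to0$, polar decomposition lets us assume that $W_i$ is an isometry. The projection $e_i=W_iW_i^*$ has trace $1$, and
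\[
\|[\pi_i(u),e_i]\|_2^2=2-2\|\psi_i(u)\|_2^2\longrightarrow0
\]
uniformly over unitaries $u$. By averaging, the distance from $e_i$ to the II$_1$-factor $1\otimes M_{n_i}(N_i)$ tends to $0$. So this factor contains projections $e_i'$ of trace $1$ with $\|e_i-e_i'\|_2\to0$. Extend the polar part of $e_i'W_i$ to an isometry $U_i$ with range projection $e_i'$. Then $\|U_i-W_i\|_2\to0$, and the homomorphisms $U_i^*\pi_i(\cdot)U_i$ are as required.
\end{proof}

The scheme of the next proof, in which a matrix subalgebra is enlarged and the error is then reduced, is borrowed from Kitaev's work on almost idempotent channels \cite{Ki}.

\begin{proposition}\label{prop:matrix}
Let $\cA\subseteq\cN$ be a subfactor such that $E_\cA$ is induced by unital, trace preserving, completely positive maps $\Phi_i$. Suppose that there are finite dimensional subspaces $V_i\subseteq L^2(N_i)$ with $\dist(a_i,V_i)\to0$ for all $(a_i)\in\cA$. Then $\cA$ is an ultraproduct of matrix subalgebras of the $N_i$.
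\end{proposition}

\begin{proof}
If $\cA$ is finite dimensional, lift its matrix units. So let $\cA$ be a II$_1$-factor. For almost all $i$ we have $\dist(\Phi_i(a),V_i)\le1/4$ for all contractions $a\in N_i$. Call a matrix subalgebra $F\simeq M_n(\mathbb C)$ of $N_i$ admissible if $\|\Phi_i(u)-u\|_2\le1/4$ for all its unitaries $u$. These unitaries are within $1/2$ of $V_i$. Since $F$ has an orthonormal basis of $n^2$ unitaries, we get $\frac34n^2\le\dim V_i$. So there is an admissible $F_i\simeq M_{n_i}(\mathbb C)$ with $n_i$ maximal. As $\cA$ contains matrix subalgebras of every size, $n_i\to\infty$. Thus $\cF=\up F_i$ is a II$_1$-factor.

We first find matrix subalgebras of comparable size whose ultraproduct lies in $\cA$. Every unitary $u\in\cF$ satisfies $\|E_\cA(u)\|_2\ge3/4$, so $\cF\prec_\cN\cA$. Take $p,\theta,v$ as in Popa's theorem. Then $h=E_\cA(vv^*)$ commutes with the range of $\theta$. Choose $\epsilon>0$ with $r=1_{[\epsilon,1]}(h)\ne0$, and put $w=h^{-1/2}rv$. The formula
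\[
\theta_0(a)=E_\cA(waw^*)=\theta(a)r
\]
defines a non-zero $*$-homomorphism $p\cF p\to\cA$. After shrinking $p$, we have $\tau(\theta_0(p))=1/l$ for an integer $l$. Choose $s_1,\dots,s_l\in\cA$ with $s_j^*s_k=\delta_{jk}\theta_0(p)$. Then $e_{jk}\otimes a\mapsto s_j\theta_0(a)s_k^*$ is a unital $*$-homomorphism from $\up(M_l(\mathbb C)\otimes p_iF_ip_i)$ to $\cA$. It is induced by the completely positive maps $e_{jk}\otimes a\mapsto s_{j,i}\Phi_i(w_iaw_i^*)s_{k,i}^*$. By Lemma \ref{lem:straight} there are matrix subalgebras $D_i\simeq M_{m_i}(\mathbb C)$ of $N_i$ with $\up D_i\subseteq\cA$ and $m_i\ge\frac12\tau(p)n_i$ for almost all $i$.

Write $N_i=B_i\otimes D_i$. Since $E_\cA$ is bimodular over $\up D_i$, it is also induced by the maps $a\mapsto\iint u^*\Phi_i(uau')u'^*\,du\,du'$, where we integrate over the unitary group of $D_i$. These maps are $D_i$-bimodular, so they have the form $\Psi_i\otimes\id$. By Lemma \ref{lem:split}(1), $\cA_0=\cA\cap\up B_i$ is a factor. If it contains a copy of $M_k(\mathbb C)$, lift this copy to the $B_i$. Then $M_k(\mathbb C)\otimes D_i$ is admissible for almost all $i$, so $km_i\le n_i$ and $k\le2/\tau(p)$. Hence $\cA_0$ is a matrix algebra, and Lemma \ref{lem:split}(2) finishes the proof.
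\end{proof}

\section{Gap commutants in ultrapowers of $R_\Gamma$}

We fix $\Gamma$ and $t>0$. Put $\hR_X=R_X\barotimes B(\ell^2)$, and realize $N=R_\Gamma^t$ as $p\hR_\Gamma p$ with $\Tr(p)=t$. An identification of $\ell^2\otimes\ell^2$ with $\ell^2$ gives $\hR_X\barotimes\hR_{X^\perp}\subseteq\hR_\Gamma$.

\subsection{Parabolic subfactors}

\begin{definition}
Let $X\subseteq\Gamma$, and let $e\in\hR_X$ and $f\in\hR_{X^\perp}$ be projections with $\Tr(e)\Tr(f)=t$. Let $V\in\hR_\Gamma$ satisfy $V^*V=e\otimes f$ and $VV^*=p$. We call
\[
A=V(e\hR_Xe\otimes f)V^*
\]
a \textbf{parabolic subfactor} of $N$ of \textbf{type} $X$ and \textbf{size} $\Tr(e)$. A parabolic subfactor of $N^\omega$ is an ultraproduct $\up A_i$ of parabolic subfactors of $N$ whose types $X_i$ are closed. Its type is the element $(X_i)$ of the set-theoretic ultrapower $\sL(\Gamma)^\omega$.
\end{definition}

Every type occurs, and $e$ and $f$ may be replaced by equivalent projections without changing $A$. The following facts are read off from the definition.
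\begin{enumerate}
\item[(P1)] The relative commutant $A'\cap N=V(e\otimes f\hR_{X^\perp}f)V^*$ is parabolic of type $X^\perp$. If $X$ is closed, then $A$ is its own relative bicommutant.
\item[(P2)] The parabolic subfactors of type $\emptyset$ are the matrix subalgebras. If $X\ne\emptyset$, then $A$ is an amplification of $R_X$, and its own parabolic subfactors are parabolic in $N$, with the same type and size.
\item[(P3)] If $F\subseteq A'\cap N$ is a matrix subalgebra, then $A\vee F$ is parabolic of type $X$.
\item[(P4)] If $A_i$ and $\widetilde A_i$ have the same type and the ratio of their sizes tends to $1$, then their ultraproducts are unitarily conjugate. Indeed, we may take $e_i,\tilde e_i$ comparable and $f_i,\tilde f_i$ comparable, and then $(\widetilde V_iV_i^*)$ is the required unitary.
\end{enumerate}

Amplification identifies bimodules over $R_\Gamma$ with bimodules over $N$, and bimodules over $R_X$ with bimodules over $A$. It respects tensor products and weak containment. We keep the notation $\cH_Z$ for the resulting $N$-bimodules, and for $Z\subseteq X$ we write $\cH_Z^A$ for the analogous $A$-bimodules. The projection $f\otimes1$ is equivalent to $1$ in $\hR_{X^\perp}\barotimes B(\ell^2)$. Therefore the $N$-$A$-bimodule $L^2(N)^\infty$ corresponds to the $R_\Gamma$-$R_X$-bimodule $L^2(R_\Gamma)^\infty$. In particular,
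\begin{equation}\label{eq:induce}
(L^2(N)\otimes_A\cH_Z^A\otimes_AL^2(N))^\infty\simeq\cH_Z^\infty,\qquad(L^2(N)\otimes_AL^2(N))^\infty\simeq\cH_X^\infty.
\end{equation}
By (P1), $\cH_X$ is weakly contained in $L^2(N)$ whenever $X$ is closed.

\begin{lemma}\label{lem:nested}\leavevmode
\begin{enumerate}
\item If $A,B\subseteq N$ are parabolic of types $X,Y$ and $A\prec_NB$, then $X\subseteq Y$. Hence the type of a parabolic subfactor of $N^\omega$ is well defined, and it is monotone for inclusion.
\item If $\cA\subseteq\cB$ are parabolic subfactors of $N^\omega$ of types $X$ and $Y\ne\emptyset$, then $\cA'\cap\cB$ is parabolic of type $Y\cap X^\perp$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cK\subseteq L^2(N)$ be a non-zero $A$-$B$-subbimodule of finite right dimension. It corresponds to a subbimodule of a multiple of \eqref{eq:decomp}. As a right module, $L^2(R_X)\otimes_{R_Z}L^2(R_Y)$ is a direct sum of copies of $L^2(R_Y)$ indexed by $G_X/G_Z$. The group $G_X$ permutes the corresponding projections $e_a$ transitively. So if $r$ is the projection onto a subbimodule, then all terms of $\Tr(r)=\sum_a\Tr(re_a)$ are equal. If $Z\ne X$ there are infinitely many terms, and $\Tr(r)$ is $0$ or $\infty$. Hence $\cK$ lies in the summands with $Z(g)=X$, and in particular $X\subseteq Y$. For the last sentence, note that $\up A_i\subseteq\up B_i$ implies $A_i\prec_NB_i$ for almost all $i$.

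(2) We have just shown that $\cK$ corresponds to an $R_X$-$R_Y$-subbimodule of $L^2(R_Y)^\infty$. Such a subbimodule is the range of a projection $f'\in\hR_{Y\cap X^\perp}$, which here is finite. Realize $\langle N,e_B\rangle$ as a corner of $\hR_Y$, and let $r\in\langle N,e_B\rangle$ be the projection onto $\cK$. Then $Ar=U(e\hR_Xe\otimes f')U^*$ for a partial isometry $U\in\hR_Y$ from $e\otimes f'$ to $r$.

Now let $\cA=\up A_i$ and $\cB=\up B_i$, and normalize the trace of $\langle N,e_{B_i}\rangle$ by $\Tr(e_{B_i})=1$. Since $\cA\subseteq\cB$, we have $\|[u,e_{B_i}]\|_2\to0$ uniformly over unitaries $u\in A_i$. By averaging and functional calculus there are projections $r_i\in A_i'\cap\langle N,e_{B_i}\rangle$ with $\|r_i-e_{B_i}\|_2\to0$. The previous paragraph describes $A_ir_i$ by data $e_i,f_i',U_i$.

One of $X_i$ and $Y_i\cap X_i^\perp$ is non-empty. So we can enlarge or shrink $e_i$ or $f_i'$, by a factor tending to $1$, to make $e_i\otimes f_i'$ equivalent to $e_{B_i}$. We can then perturb $U_i$, by an amount tending to $0$ in $\|\cdot\|_2$, so that it implements this equivalence. This gives parabolic subfactors $\widetilde A_i$ of $B_i\simeq B_ie_{B_i}$ of type $X_i$, whose unit balls are asymptotically equal to those of $A_ir_i$. Also $\|ar_i-E_{B_i}(a)e_{B_i}\|_2\to0$ uniformly over contractions $a\in A_i$. Hence $\cA=\up\widetilde A_i$, and $\cA'\cap\cB=\up(\widetilde A_i'\cap B_i)$. Conclude by (P1) and (P2).
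\end{proof}

\subsection{Construction of gap tuples}

\begin{lemma}\label{lem:free}
Let $S\subseteq\Gamma$ be finite, non-empty and cone-free. Then $G_S$ has a subgroup $H\simeq\mathbb F_\infty$ such that $H\cap g^{-1}Hg$ is cyclic, possibly trivial, for all $g\in G_\Gamma\setminus HG_{S^\perp}$.
\end{lemma}

\begin{proof}
First suppose that the complement graph of $S$ is connected. Choose a closed walk $v_0,v_1,\dots,v_r,v_0$ in it that visits every vertex. Let $c=c_1\cdots c_r$, where $c_j\in G_{v_j}$ is a transposition. Let $a_n\in G_{v_0}$, $n\in\mathbb Z\setminus\{0\}$, be disjoint $3$-cycles. Put $g_n=a_nc^{\operatorname{sign}(n)}a_{-n}^{-1}$, so that $g_{-n}=g_n^{-1}$. If $n_{j+1}\ne-n_j$ for all $j$, then
\begin{equation}\label{eq:word}
g_{n_1}\cdots g_{n_m}=a_{n_1}c^{\pm1}(a_{-n_1}^{-1}a_{n_2})c^{\pm1}\cdots(a_{-n_{m-1}}^{-1}a_{n_m})c^{\pm1}a_{-n_m}^{-1}.
\end{equation}
Consecutive syllables of this word lie at distinct non-adjacent vertices. So it is reduced and admits no shuffle. Thus the $g_n$, $n\ge1$, freely generate a subgroup $H$. For $1\ne w\in H$, the word for $w^m$ has at least $m$ syllables at each vertex of $S$. We call the syllables in parentheses junctions. A junction $a_n^{-1}a_{n'}$ is recognized by its cycle type, it determines $n$, and the part of the word before it represents an element of $Ha_n$.

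We claim that $H$ is malnormal in $G_S$. Let $g\in G_S$ and $1\ne w\in H$ satisfy $gwg^{-1}\in H$. For large $m$, write the word for $w^m$ as $u_-u_0u_+$, where $u_\pm$ have $|g|$ syllables. Multiply it by the syllables of $g$ and $g^{-1}$, one at a time. Multiplication on the left either prepends a syllable, or alters or deletes one that can be shuffled to the front, and similarly on the right. No syllable of $w^m$ can pass its neighbour, and no syllable of $G_S$ can pass all of $u_0$. So $gw^mg^{-1}$ has a reduced word $yu_0z$ in which $y$ represents $gu_-$. This word must be of the form \eqref{eq:word}. A junction in $u_0$ now gives $gHa_n\cap Ha_n\ne\emptyset$ for some $n$, so $g\in H$.

In general, let $S_1,\dots,S_k$ be the components of the complement graph. Each has at least two vertices, and $G_S=\prod_jG_{S_j}$. Let $\phi_j:\mathbb F_\infty\to G_{S_j}$ be the embeddings just constructed, and let $H$ be the image of $(\phi_1,\dots,\phi_k)$. Counting syllables of powers shows that no non-trivial element of $H$ is conjugate into $G_Z$ with $Z\subsetneq S$. By Lemma \ref{lem:coset}, $H\cap g^{-1}Hg$ is therefore trivial unless $g\in G_S\times G_{S^\perp}$. So assume that $g\in G_S\setminus H$ and that the intersection is non-trivial. By malnormality, $g=(\phi_j(\gamma_j))_j$, where the $\gamma_j$ are not all equal. The intersection then corresponds to a subgroup of $\mathbb F_\infty$ that centralizes some $\gamma_j^{-1}\gamma_l\ne1$. Hence it is cyclic.
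\end{proof}

\begin{proposition}\label{prop:exist}
Every parabolic subfactor of $N^\omega$ whose type lies in $\sS(\Gamma)^\omega$ is a gap commutant.
\end{proposition}

\begin{proof}
Let $A\subseteq N$ be parabolic of type $S^\perp$, with $S$ finite and cone-free. It suffices to find $d$ unitaries $x$ in $A'\cap N$ with $\|a-E_A(a)\|_2\le\kappa\|[x,a]\|_2$ for all $a\in N$, where $d$ and $\kappa$ are universal constants.

If $S=\emptyset$, then $N=A\otimes M_n(\mathbb C)$. By the existence of quantum expanders \cite{Has}, there are $d$ and $\kappa$ such that every $M_n(\mathbb C)$ contains $d$ unitaries $x$ with $\|a-\tau(a)\|_2\le\kappa\|[x,a]\|_2$ for all $a\in M_n(\mathbb C)$. This inequality persists after tensoring with $L^2(A)$.

If $S\ne\emptyset$, take $H$ from Lemma \ref{lem:free}. Since $\cL(H)\subseteq R_{S^{\perp\perp}}$ are II$_1$-factors, we may assume that $f\in\cL(H)\barotimes B(\ell^2)$. The corresponding corner gives a subfactor $Q\subseteq A'\cap N$. It is an amplification of $\cL(\mathbb F_\infty)$, so $Q\simeq\cL(\mathbb F_\infty)$ by \cite{Ra}. Let $x$ consist of the first two free generators of $Q$, and let the group $\mathbb F_2$ that they generate act by conjugation.

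The $Q$-bimodule $L^2(N)\ominus L^2(A\vee Q)$ embeds in a multiple of the amplification of $\ell^2(G_\Gamma\setminus HG_{S^\perp})$. Cyclic groups are amenable, so by Lemma \ref{lem:free} it is weakly contained in the coarse $Q$-bimodule. On $L^2(A\vee Q)\ominus L^2(A)$ the action is a multiple of the conjugation action on $\ell^2(\mathbb F_\infty\setminus\{1\})$, whose stabilizers are cyclic. Hence the representation of $\mathbb F_2$ on $L^2(N)\ominus L^2(A)$ is weakly contained in the regular one. Non-amenability of $\mathbb F_2$ gives a universal $\kappa$.
\end{proof}

\subsection{Classification of gap commutants}

\begin{theorem}\label{thm:gap}
The gap commutants in $N^\omega$ are exactly the parabolic subfactors whose type lies in $\sS(\Gamma)^\omega$.
\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:exist}. For the other, let $x$ be a gap tuple and $\cA=x'\cap N^\omega$. For a collection $\cT$ of subgraphs put $\cH_\cT=\bigoplus_{T\in\cT}\cH_T$. We say that collections $\cT_i$ carry $x$ if the $\cH_{\cT_i}$ do, and similarly for single subgraphs. We use two rules.
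\begin{enumerate}
\item[(a)] If $(\cT_i)$ carries $x$ and each member of $\cT_i$ is contained in a member of $\cT_i'$, then $(\cT_i')$ carries $x$. This is Lemma \ref{lem:vectors}(4), with $\cM$ the amplification of $\bigoplus_{T'\in\cT_i'}\langle R_\Gamma,e_{R_{T'}}\rangle$. It applies because $\langle R_\Gamma,e_{R_{T'}}\rangle\subseteq\langle R_\Gamma,e_{R_T}\rangle$ when $T\subseteq T'$.
\item[(b)] If $(\cT_i)$ and $(\cT_i')$ carry $x$, then so do the collections $\{T\cap T' : T\in\cT_i,\ T'\in\cT_i'\}$. This follows from Lemma \ref{lem:carry}(2), \eqref{eq:tensor}, \eqref{eq:fusion} and (a).
\end{enumerate}

\smallskip\noindent\textbf{Claim 1.} There are closed subgraphs $T_i$ that carry $x$, such that the collections of closed proper subgraphs of $T_i$ do not carry $x$. Moreover $T_i^\perp\in\sS(\Gamma)$ for almost all $i$.

\begin{proof}[Proof of Claim 1]
We may assume that $p\in\hR_{\{v\}}$ for some vertex $v$. Choose finite sets $W_i\ni v$ such that $x_i$ is within $1/\nu_i$ of $p\hR_{W_i}p$. The Jones projections of these subfactors show that $(W_i)$ carries $x$.

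Let $\cT_{i,k}$ be the collection of closed $T$ with $|T\cap W_i|\le k$. Let $k_i\ge0$ be minimal with $w_i(\cH_{\cT_{i,k_i}})>1/2$. It exists because $\cH_\Gamma=L^2(N)$. By Lemma \ref{lem:carry}(3), $(\cT_{i,k_i})$ carries $x$ and $(\cT_{i,k_i-1})$ does not. Take witnessing vectors $\xi_i$ with $\|\xi_i\|\to1$, and decompose $\xi_i=\sum_S\xi_{i,S}$ according to the value $S=T\cap W_i$.

Suppose that $\max_S\|\xi_{i,S}\|\to0$. Then the values $S$ can be split into two classes on each of which $\xi_i$ has squared norm tending to $1/2$. Both resulting subcollections of $\cT_{i,k_i}$ carry $x$. Two distinct sets of size at most $k_i$ share fewer than $k_i$ points. So by (b), $(\cT_{i,k_i-1})$ carries $x$, a contradiction.

Hence there are $S_i\subseteq W_i$, with $|S_i|\le k_i$, such that the collections $\{T\text{ closed} : T\cap W_i=S_i\}$ carry $x$. By (b), $(S_i)$ carries $x$, and by (a) so does $T_i=S_i^{\perp\perp}$. Since $T_i$ is the smallest closed subgraph containing $S_i$, we have $T_i\cap W_i=S_i$, and every closed proper subgraph of $T_i$ belongs to $\cT_{i,k_i-1}$. This proves the first assertion.

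Let $S_i'$ be $S_i$ without its cone vertices. Then $G_{S_i}$ is the product of $G_{S_i'}$ and an amenable group, so $\cH_{S_i}$ is weakly contained in $\cH_{S_i'}$. By Lemma \ref{lem:vectors}(2) and (a), the subgraphs $(S_i')^{\perp\perp}\subseteq T_i$ carry $x$. So they equal $T_i$ for almost all $i$, and then $T_i^\perp=(S_i')^\perp\in\sS(\Gamma)$.
\end{proof}

After conjugating $x$ by a unitary, we may assume that $x_i\subseteq B_i$, where $B_i$ is parabolic of type $T_i$. Indeed, if $T_i^\perp=\emptyset$ for almost all $i$, then $T_i=\Gamma$ and we take $B_i=N$. Otherwise we use \eqref{eq:induce}, Proposition \ref{prop:conjugate} and (P3). Put $C_i=B_i'\cap N$ and $\cA_0=\cA\cap\up B_i$.

\smallskip\noindent\textbf{Claim 2.} We have $\cA\subseteq\up(B_i\vee C_i)$. Moreover, there are finite dimensional subspaces $V_i\subseteq L^2(B_i)$ with $\dist(a_i,V_i)\to0$ for all $(a_i)\in\cA_0$.

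\begin{proof}[Proof of Claim 2]
If $T_i=\emptyset$, then $B_i$ is a matrix algebra and both assertions are trivial. So let $T_i\ne\emptyset$. Call a $B_i$-bimodule small if it embeds in a direct sum of bimodules $\cH_Z^{B_i}$, where each $Z$ lies in a closed proper subgraph of $T_i$. Small bimodules do not carry $x\subseteq\up B_i$. Indeed, witnessing vectors $\xi_i$ would give vectors $1\otimes\xi_i\otimes1$ in the induced $N$-bimodules. These are again subtracial and almost commute with $x_i$, which contradicts Claim 1 by \eqref{eq:induce} and (a).

The $B_i$-bimodule $L^2(N)\ominus L^2(B_i\vee C_i)$ embeds in a multiple of the amplification of $\ell^2(G_\Gamma\setminus G_{T_i\cup T_i^\perp})$. For the double cosets occurring here, $\supp(g)\not\subseteq T_i^\perp$. So $Z(g)=T_i\cap\supp(g)^\perp$ is a closed proper subgraph of $T_i$, and the bimodule is small. If $(a_i)\in\cA$ with $\|a_i\|\le1$, then the vectors $\frac12(a_i-E_{B_i\vee C_i}(a_i))$ are subtracial and almost commute with $x_i$. They must tend to $0$, which is the first assertion.

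For the second, write $B_i=q_iM_{n_i}(R_{T_i})q_i$. Apply Lemma \ref{lem:deform} to the graph $T_i$, with resulting function $\psi_i$, and extend $\alpha_s$ and $E=E_{R_{T_i}}$ entrywise to $M_{n_i}(\widetilde R_{T_i})$. Normalize the trace so that $q_i$ has trace $1$. For $v\in T_i$, the subgraph $T_i\cap\Link(v)$ is closed and proper. So the orthogonal complement of $L^2(B_i)$ in $L^2(q_iM_{n_i}(\widetilde R_{T_i})q_i)$ is small.

Choose $s_i>0$ so small that $\alpha_{s_i}$ moves $q_i$ and the $x_i^{(l)}$ by at most $1/\nu_i$ in $\|\cdot\|_2$. Let $(a_i)\in\cA_0$, with contractions $a_i\in B_i$, and put $\zeta_i=\alpha_{s_i}(a_i)-E(\alpha_{s_i}(a_i))$. Then $\|\zeta_i-q_i\zeta_iq_i\|_2\to0$ and $\|[x_i,\zeta_i]\|_2\to0$. The vectors $\frac12q_i\zeta_iq_i$ are subtracial and lie in small bimodules, so $\|\zeta_i\|_2\to0$. Writing $a_i=\sum_ga_{i,g}\otimes u_g$, we have
\[
\|\zeta_i\|_2^2=\sum_g\bigl(1-e^{-2s_i^2\psi_i(g)}\bigr)\|a_{i,g}\otimes u_g\|_2^2.
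\]
So we can take for $V_i$ the span of the spaces $q_i(M_{n_i}(\mathbb C)\otimes u_g)q_i$ over the finitely many $g$ with $s_i^2\psi_i(g)\le1$.
\end{proof}

Take $\Phi_i$ as in Lemma \ref{lem:carry}(1), for the lifts $x_i\subseteq B_i$. On $B_i\vee C_i=B_i\barotimes C_i$ it has the form $\Phi_i|_{B_i}\otimes\id$. By Lemma \ref{lem:split}(1), $\cA_0$ is a factor.

Suppose that $T_i\ne\emptyset$ for almost all $i$. Proposition \ref{prop:matrix}, applied in $\up B_i$, gives $\cA_0=\up F_i$ for matrix subalgebras $F_i\subseteq B_i$. By Lemma \ref{lem:split}(2), $\cA=\up(F_i\vee C_i)$. By (P1) and (P3), this is parabolic of type $(T_i^\perp)$.

Suppose finally that $T_i=\emptyset$ for almost all $i$. Proposition \ref{prop:matrix}, applied in $N^\omega$ to the maps $\Phi_i\circ E_{B_i}$, gives $\cA_0=\up F_i$ for matrix subalgebras $F_i\subseteq N$. Put $\cD=\cA'\cap N^\omega$. It contains $x$, so $\cD'\cap N^\omega=\cA$, and $\cD$ is a factor. Since $\up C_i\subseteq\cA$, we have $\cD\subseteq\up B_i$. Lemma \ref{lem:split}(1) then gives $\cD=\cA_0'\cap\up B_i$. The expectation onto $\cA_0'\cap N^\omega$ preserves $\up B_i$, because $\cA_0\subseteq\up B_i$. So $E_\cD$ is induced by the maps $E_{F_i'\cap N}\circ E_{B_i}$. By Proposition \ref{prop:matrix} again, $\cD$ is parabolic of type $\emptyset$. Hence $\cA$ is parabolic of type $\Gamma$.
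\end{proof}

\section{Main theorem}

We now compare two realizations of one factor as an ultrapower of a graph product.

\subsection{Internal graphs}

\begin{definition}
The vertices of the \textbf{internal graph} $\Int(\Gamma)$ are the minimal elements among the non-empty complete members of $\sS(\Gamma)\setminus\{\Gamma\}$. Two vertices $X,Y$ share an edge if $X\subseteq Y^\perp$.
\end{definition}

Let $\sL_0(\Gamma)\subseteq\sL(\Gamma)$ consist of the members of $\sS(\Gamma)$ and their links. We regard both $\sL_0(\Gamma)$ and $\sL(\Gamma)$ as first-order structures, with the order $\subseteq$, the involution $\perp$, and a predicate for $\sS(\Gamma)$.

\begin{proposition}\label{prop:int}\leavevmode
\begin{enumerate}
\item A closed subgraph $X$ is not complete if and only if $Y^\perp\subseteq X$ for some $Y\in\sS(\Gamma)\setminus\{\Gamma\}$. Hence $\Int(\Gamma)$ is definable in $\sL_0(\Gamma)$, by formulas that do not depend on $\Gamma$.
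\item If $\Gamma$ is H-rigid, then $\Int(\Gamma)$ is the internal graph of \cite{CC}.
\item Let $\Gamma$ be finite, without twins, and with at least two vertices. Then $\Int(\Gamma)$ is the subgraph of untransvectable vertices of \cite{HI}, that is, of those $v$ for which no $v'\ne v$ has $\Link(v)\subseteq\Star(v')$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If $a,b\in X$ are distinct and non-adjacent, take $Y=\{a,b\}^\perp$. Conversely, if $Y=S^\perp$ with $S$ non-empty and cone-free, then $S\subseteq Y^\perp$ is not complete.

(2) In an H-rigid graph, by definition, a non-empty subgraph whose link is not complete is a single vertex. So every non-empty member of $\sS(\Gamma)\setminus\{\Gamma\}$ is a single internal vertex. Conversely, if $v$ has distinct non-adjacent neighbours $a,b$, then $\{a,b\}^\perp$ contains $v$ and therefore equals $\{v\}$.

(3) Let $X=S^\perp$ be a vertex of $\Int(\Gamma)$, with $S$ cone-free. Suppose that $a,b\in X$ and $u\in\Star(b)\setminus\Star(a)$. Then $u\notin S\cup X$, so $S\cup\{u\}$ is cone-free. Its link contains $b$ but not $a$, against minimality. So $X$ is a single vertex $v$. If $\Link(v)\subseteq\Star(v')$, then $v'\notin S$ because $S$ is cone-free, and hence $v'\in S^\perp=\{v\}$. Conversely, if $v$ is untransvectable, then $\Link(v)$ is non-empty and cone-free, and its link is $\{v\}$.
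\end{proof}

\subsection{Elementarily equivalent graph products of hyperfinite II$_1$-factors}

Suppose that $R_\Gamma^s\equiv R_\Lambda^t$, and identify $\cN=(R_\Gamma^s)^\omega=(R_\Lambda^t)^\omega$ by some isomorphism. We speak of $\Gamma$-parabolic and $\Lambda$-parabolic subfactors of $\cN$, and of their $\Gamma$-types and $\Lambda$-types. The notion of a gap commutant refers only to $\cN$. So by Theorem \ref{thm:gap} and (P1), gap commutants and their relative commutants are parabolic in both senses.

\begin{lemma}\label{lem:transfer}
Let $\cA,\cB\subseteq\cN$ be parabolic in both senses. Then $\cA$ has $\Gamma$-type $\emptyset$ if and only if it has $\Lambda$-type $\emptyset$. Further, $\cA$ and $\cB$ have the same $\Gamma$-type if and only if they have the same $\Lambda$-type.
\end{lemma}

\begin{proof}
Let $\cF$ be any $\Gamma$-parabolic subfactor of type $\emptyset$. Its relative commutant is a gap commutant, so $\cF$ is $\Lambda$-parabolic, say of type $Y$. A matrix subalgebra of a II$_1$-factor commutes with one of its unitary conjugates, and so the same holds for $\cF$. Lemma \ref{lem:nested}(1) gives $Y\subseteq Y^\perp$, that is, $Y=\emptyset$. By symmetry this proves the first assertion.

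Now let $\cA=\up A_i$ and $\cB=\up B_i$ have the same non-empty $\Gamma$-type, with sizes $a_i$ and $b_i$. Choose positive integers $m_i,n_i$ with $(a_i/m_i)/(b_i/n_i)\to1$. Let $\cF_1\subseteq\cA$ and $\cF_2\subseteq\cB$ be ultraproducts of copies of $M_{m_i}(\mathbb C)$ in $A_i$ and of $M_{n_i}(\mathbb C)$ in $B_i$. By (P4), $\cF_1'\cap\cA$ and $\cF_2'\cap\cB$ are unitarily conjugate. Both $\cF_j$ have $\Lambda$-type $\emptyset$. By Lemma \ref{lem:nested}(2) for $\Lambda$, these two relative commutants are $\Lambda$-parabolic, with the $\Lambda$-types of $\cA$ and of $\cB$ respectively. So these types agree. The converse follows by symmetry.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Gamma,\Lambda$ be non-empty countable simple graphs and let $s,t>0$.
\begin{enumerate}
\item If $R_\Gamma^s\equiv R_\Lambda^t$, then $\sL_0(\Gamma)\equiv\sL_0(\Lambda)$ and $\Int(\Gamma)\equiv\Int(\Lambda)$. In particular, $\Int(\Gamma)\simeq\Int(\Lambda)$ if one of these graphs is finite.
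\item If $R_\Gamma^s\simeq R_\Lambda^t$, then $\sL_0(\Gamma)\simeq\sL_0(\Lambda)$ and $\Int(\Gamma)\simeq\Int(\Lambda)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Theorem \ref{thm:gap}, the gap commutants of $\cN$ and their relative commutants are exactly the $\Gamma$-parabolic subfactors with type in $\sL_0(\Gamma)^\omega$. The same holds for $\Lambda$. By Lemma \ref{lem:transfer}, sending the $\Gamma$-type to the $\Lambda$-type is a well defined bijection
\[
\beta:\sL_0(\Gamma)^\omega\to\sL_0(\Lambda)^\omega.
\]
It maps $\sS(\Gamma)^\omega$ onto $\sS(\Lambda)^\omega$, and it commutes with $\perp$ by (P1). If $X\subseteq Y$, then by (P2) there are nested parabolic subfactors of these types, so $\beta(X)\subseteq\beta(Y)$ by Lemma \ref{lem:nested}(1). The same applies to $\beta^{-1}$. So $\beta$ is an isomorphism, and $\sL_0(\Gamma)\equiv\sL_0(\Lambda)$ by \L o\'s's theorem. Now apply Proposition \ref{prop:int}(1).

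(2) Identify $N=R_\Gamma^s=R_\Lambda^t$ and take $\cN=N^\omega$. Let $A\subseteq N$ be $\Gamma$-parabolic of type $X\in\sL_0(\Gamma)$. Then $A^\omega=\up B_i$, where $B_i$ is $\Lambda$-parabolic of type $Y_i$. For almost all $i$, the unit balls of $A$ and $B_i$ are within Hausdorff distance $1/4$ for $\|\cdot\|_2$. For two such indices $i,j$, every unitary $u\in B_i$ satisfies $\|E_{B_j}(u)\|_2\ge1/2$. So $B_i\prec_NB_j$, and $Y_i\subseteq Y_j$. Thus $(Y_i)$ is constant on a set in $\omega$. By symmetry, $\beta$ restricts to an isomorphism $\sL_0(\Gamma)\to\sL_0(\Lambda)$.
\end{proof}

\begin{example}
The line $l_n$ with $n\ge2$ vertices has $n-2$ internal vertices. The cycles $\mathbb Z_n$, $n\ge5$, and the infinite trees in which every vertex has degree $d$, $2\le d<\infty$, are their own internal graphs. So the graph products of $R$ over all these graphs have pairwise non-isomorphic ultrapowers.
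\end{example}

For finite graphs we can reach all closed subgraphs.

\begin{theorem}\label{thm:finite}
Let $\Gamma,\Lambda$ be finite graphs without twins, and suppose that $R_\Gamma^s\equiv R_\Lambda^t$. Then there is a lattice isomorphism $\beta:\sL(\Gamma)\to\sL(\Lambda)$ that commutes with $\perp$ and maps $\sS(\Gamma)$ onto $\sS(\Lambda)$. It restricts to an isomorphism between the subgraphs of those vertices $v$ for which $\Link(\Link(v))=\{v\}$.
\end{theorem}

\begin{proof}
Here $\sL(\Gamma)^\omega=\sL(\Gamma)$. Call $X\in\sL(\Gamma)$ good if every $\Gamma$-parabolic subfactor of $\cN$ of type $X$ is $\Lambda$-parabolic. By (P1), $X$ is good if and only if $X^\perp$ is. A cone-free closed subgraph lies in $\sL_0(\Gamma)$, so it is good.

Suppose that a closed subgraph splits as $X=X_1\cup X_2$, with $X_1,X_2$ non-empty and $X_1\subseteq X_2^\perp$. Then $X_1=X\cap X_2^\perp$ and $X_2=X\cap X_1^\perp$ are closed. We claim that $X$ is good if $X_1$ and $X_2$ are. Let $\cA=\up A_i$ have $\Gamma$-type $X$. Each $A_i$ is generated by two commuting parabolic subfactors, of types $X_1$ and $X_2$. Their ultraproducts $\cA_1,\cA_2$ are $\Lambda$-parabolic, of non-empty type by Lemma \ref{lem:transfer}. We have
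\[
\cA'\cap\cN=\cA_1'\cap(\cA_2'\cap\cN),\qquad\cA_1\subseteq\cA_2'\cap\cN.
\]
By Lemma \ref{lem:nested}(2), $\cA'\cap\cN$ is $\Lambda$-parabolic, and hence so is $\cA$. This proves the claim. Removing cone vertices one at a time, we see that $\{b\}$ is closed for each cone vertex $b$ of a closed subgraph $X$, and that $X$ is good if all these $\{b\}$ are good.

We show that every closed singleton $\{v\}$ is good, by downward induction on $|\Star(v)|$. A cone vertex $b$ of $\Link(v)$ satisfies $\Star(v)\subseteq\Star(b)$. The inclusion is strict, since there are no twins. So all such $\{b\}$ are good. Then $\Link(v)$ is good, and so is $\{v\}$.

Thus every closed subgraph of $\Gamma$ is good, and the same holds for $\Lambda$. The proof of Theorem \ref{thm:main}(1) now gives $\beta$. Every vertex of a complete closed subgraph is a cone vertex. So the closed singletons are the minimal non-empty complete members of $\sL(\Gamma)$, and $\beta$ preserves them by Proposition \ref{prop:int}(1). It preserves adjacency, which is the relation $\{v\}\subseteq\{w\}^\perp$.
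\end{proof}

\begin{corollary}\label{cor:rigid}
Let $\Gamma,\Lambda$ be finite graphs without twins, in which no link of a vertex is an intersection of links of other vertices. This condition on links holds for the rigid graphs of \cite{BCC}, in which $\Link(\Link(v))=\{v\}$ for all $v$. Then $R_\Gamma\equiv R_\Lambda$ if and only if $\Gamma\simeq\Lambda$.
\end{corollary}

\begin{proof}
Every closed subgraph is an intersection of links of vertices. So, by the hypothesis, $v\mapsto\Link(v)$ is a bijection onto the set of closed subgraphs that are not intersections of strictly larger ones. Moreover, $v$ and $w$ are adjacent if and only if $\Link(w)^\perp\subseteq\Link(v)$. Now apply Theorem \ref{thm:finite}. In a rigid graph, $\Link(v)=S^\perp$ forces $S\subseteq\{v\}$, so the condition on links holds.
\end{proof}

The implication (3)$\Rightarrow$(1) below uses the recent theorem of OpenAI \cite{OA}, see also \cite{Sh}, that all interpolated free group factors are isomorphic. It is not used anywhere else in this paper.

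\begin{corollary}\label{cor:trees}
For finite trees $\Gamma$ and $\Lambda$ the following are equivalent:
\begin{enumerate}
\item $R_\Gamma\simeq R_\Lambda$;
\item $R_\Gamma\equiv R_\Lambda$;
\item $\Int(\Gamma)\simeq\Int(\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, only (3)$\Rightarrow$(1) remains. If the internal graphs are empty, then both factors are $R$. Otherwise the two trees can be made isomorphic by attaching leaves at internal vertices. So it suffices to show that attaching one leaf at an internal vertex $v$ does not change $R_\Gamma$.

Write $\Gamma$ as a union of two subtrees $\Gamma_1,\Gamma_2$ that meet only in $v$, where $\Gamma_j$ contains a neighbour $v_j$ of $v$. Choose a copy $D_j\subseteq R_{\{v_j\}}$ of $M_2(\mathbb C)$. For a II$_1$-factor $L$ with unital embeddings of $D_1$ and $D_2$, put
\[
N(L)=R_{\Gamma_1}*_{R_{\{v\}}\otimes D_1}(R_{\{v\}}\barotimes L)*_{R_{\{v\}}\otimes D_2}R_{\Gamma_2}.
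\]
All unital embeddings of $M_2(\mathbb C)$ in $L$ are unitarily conjugate. So, up to isomorphism, $N(L)$ depends only on the isomorphism class of $L$. We have $R_\Gamma=R_{\Gamma_1}*_{R_{\{v\}}}R_{\Gamma_2}=N(D_1*D_2)$, and the tree with the extra leaf gives $N(D_1*R*D_2)$. Both $D_1*D_2$ and $D_1*R*D_2$ are interpolated free group factors \cite{Dy}, so they are isomorphic.
\end{proof}

For infinite graphs, the conclusion of Theorem \ref{thm:main}(1) cannot be replaced by an isomorphism, even among H-rigid graphs.

\begin{proposition}\label{prop:sharp}
There are locally finite trees $\Gamma,\Lambda$ with $R_\Gamma\equiv R_\Lambda$ and $\Int(\Gamma)\not\simeq\Int(\Lambda)$.
\end{proposition}

\begin{proof}
For $\sigma\subseteq\mathbb Z$, let $\Gamma_\sigma$ be the line $\mathbb Z$ with a path of two edges attached at each point of $\sigma$. Then $\Int(\Gamma_\sigma)$ determines $\sigma$ up to translation and reflection. Let $E_\sigma$ be the expectation of $R_{\Gamma_{\mathbb Z}}$ onto $R_{\Gamma_\sigma}$, and let $(a_n)$ be $\|\cdot\|_2$-dense in the unit ball of $R_{\Gamma_{\mathbb Z}}$. The maps $\sigma\mapsto E_\sigma(a_n)$ are continuous, and quantifiers over the unit ball of $R_{\Gamma_\sigma}$ may be restricted to their values. So the value of a sentence in $R_{\Gamma_\sigma}$ is a Borel function of $\sigma$. It is shift invariant, hence almost everywhere constant for the uniform Bernoulli measure. Countably many sentences determine the theory. So uncountably many $\sigma$ give the same theory, while only countably many give any one internal graph.
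\end{proof}

\begin{remark}\label{rem:open}
We do not know whether the converse of Theorem \ref{thm:finite} holds for all finite graphs. For example, adding an isolated vertex to $\mathbb Z_5$ does not change the structure $\sL(\mathbb Z_5)$, and our methods do not decide whether $R_{\mathbb Z_5}\equiv R_{\mathbb Z_5}*R$.
\end{remark}

\end{document}
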